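\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{Step}{Step}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pmean}{\langle p\rangle}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title[Optimal rates for opinion formation with zealots]{Optimal convergence rates for opinion formation with heterogeneous persuasion and zealotry}
\author{Claude}
\date{Autonomous unpublished manuscript}

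\begin{document}

\begin{abstract}
We consider the opinion model of P\'erez-Llanos, Pinasco, Saintier and Silva, in which every agent has a power of persuasion $p$ and a willingness $q$ to be persuaded. They proved exponential convergence for the noiseless transport equation, assuming that stubborn agents are present, that all other agents have $q\ge\eps_0>0$, and that the initial datum is Lipschitz in $(p,q)$.

We determine the long-time behavior for every initial probability measure, and do so for the transport, Fokker-Planck and Boltzmann equations at once. If the stubborn agents have some power of persuasion, every solution converges. The worst-case distance to equilibrium is the same for the three equations. We identify it exactly, bound it from both sides by one explicit function with universal constants, and compute its exponent.

Otherwise every solution approaches a curve of equilibria, and we give a necessary and sufficient condition for it to converge. It converges for all initial opinions if and only if $p/q$ is integrable.
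\end{abstract}

\maketitle

\section{Introduction}

Kinetic models describe a large population through the distribution of its opinions, which changes as agents meet in pairs. In the model of Toscani \cite{T}, a meeting combines a step towards compromise with a random fluctuation. This leads to an equation of Boltzmann type and, when each step is small, to a Fokker-Planck or a transport equation. We refer to \cite{PT} for a general account.

P\'erez-Llanos, Pinasco, Saintier and Silva \cite{PPSS} gave each agent a fixed power of persuasion $p\in[0,1]$ and a fixed willingness $q\in[0,1]$ to be persuaded. Agents with $q=0$ are called stubborn. Their main result, \cite[Theorem 3.2]{PPSS}, concerns the transport equation. Suppose that a fraction $\alpha_0$ of the agents is stubborn, that the others have $q\ge\eps_0>0$, and that the initial law of the opinion given $(p,q)$ is a Lipschitz function of $(p,q)$. Then the distribution $f_t^1$ of the non-stubborn agents satisfies
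\begin{equation}\label{old}
W_1\big(f^1_t,\delta_{m_0^0}\otimes\rho^1\big)\le 4e^{-\beta\eps_0t},\qquad \beta=\alpha_0\pmean_{|q=0}.
\end{equation}
Here $\rho^1$ is the law of their parameters, and $m_0^0$ is the $p$-weighted mean opinion of the stubborn agents. That paper does not study the long-time behavior with noise, and it leaves the case without stubborn agents for later work.

Three of its authors returned to consensus in heterogeneous populations in \cite{PPS}, for a model in which opinions have a fitness. We have not been able to consult that text. We therefore claim no novelty for the value of the consensus without stubborn agents when $q$ is bounded below, which for finitely many types is a classical conserved average. Stubborn agents on finite networks are studied in \cite{ACFO}, and mean-field gossip models with an external environment in \cite{CF}. Convergence for a homogeneous Fokker-Planck model is proved in \cite{FPTT}.

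Two recent papers obtain exponential relaxation for Boltzmann-type equations with heterogeneous agents. Zhang and Mukherjee \cite{ZM} assume that an interaction is a strict contraction on average, which fails here. Tosin \cite{To} works on graphons, under conditions involving the minimal degree. In our setting the analogous quantity, the infimum of $q$, may vanish.

\medskip

Our purpose is to replace \eqref{old} by an optimal statement, with no assumption on the initial datum, and valid also with noise. When $\beta>0$ we prove that
$$W_1(f_t^1,f^1_\infty)\le 2\,\cE(t)\to0,$$
where $\cE$ depends only on the law of $(p,q)$. For each such law and each of the three equations, there is an initial datum that gives equality at all times. We then show that
$$\tfrac18\,\Phi(4t)\le \cE(t)\le 8\,\Phi(t/4)$$
for an explicit function $\Phi$, and we compute $\lim t^{-1}\log\cE(t)$. In particular, the exponent in \eqref{old} is sharp only in a degenerate case, and without the gap $\eps_0$ the decay is never exponential in the worst case.

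When $\beta=0$ a new phenomenon appears. The population always approaches a one-parameter family of equilibria, but it may drift along this family forever. Whatever the value of $\beta$, the solution converges if and only if
\begin{equation}\label{Abel}
\cA(s)=\int_K\frac{pw}{s+q}\,df_0\Big/\int_K\frac{p}{s+q}\,df_0
\end{equation}
has a limit as $s\downarrow0$, and this limit is the final mean opinion. As a consequence of our estimates, the grazing limit of \cite{PPSS} holds uniformly in time. We do not obtain optimal rates when $\beta=0$, and we do not treat finite populations.

\medskip

The proofs compare the three equations with a single jump process on the parameters $(p,q)$. Several ingredients are known. Representing mean opinions by a walk absorbed at the stubborn agents is standard, see \cite{ACFO}. The coupling of two Boltzmann solutions goes back to Tanaka \cite{Ta}, and the distance we use appears for instance in \cite{ZM}. Our jump process is a version of Bouchaud's trap model \cite{Bo}, whose spectrum was analyzed in \cite{BF}. The monotonicity in Lemma \ref{LemU} is a known property of renewal densities, see \cite{Br}. The exponent in Theorem \ref{ThmRate}(ii) comes from a Cram\'er-Lundberg equation.

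\subsection{Notations and definitions}
Let $K=[-1,1]\times[0,1]^2$, with points $(w,z)$, where $z=(p,q)$ is called the \emph{type}. For $f\in P(K)$, $f_z$ denotes the conditional law of $w$ given $z$. We write $\rho(\phi)=\int\phi\,d\rho$, and similarly for other measures.

Fix $f_0\in P(K)$ with type marginal $\rho$, and decompose
$$f_0=\alpha_0f_0^0+(1-\alpha_0)f_0^1,\qquad \rho=\alpha_0\rho^0+(1-\alpha_0)\rho^1,$$
where the probability measures $f_0^0,\rho^0$ are carried by $\{q=0\}$ and $f_0^1,\rho^1$ by $\{q>0\}$. We assume $\alpha_0<1$ and $\pmean:=\rho(p)>0$, since otherwise nobody is ever persuaded. Put
$$r=\pmean q,\qquad \pi=\frac{p}{\pmean}\,\rho,\qquad \beta=\int_{\{q=0\}}p\,d\rho,\qquad a=\pi(\{q=0\})=\frac{\beta}{\pmean}.$$
If $\beta>0$, let $m_0^0=\beta^{-1}\int_{\{q=0\}}pw\,df_0$.

Let $\cX$ be the set of measures in $P(K)$ with type marginal $\rho^1$, endowed with
$$\cW(f,g)=\int W_1(f_z,g_z)\,d\rho^1(z).$$
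Clearly $W_1\le\cW$. Also, $\cW$ is the $L^1(dw\otimes\rho^1)$ distance between the conditional distribution functions, so $(\cX,\cW)$ is complete.

\subsection{Organization of the paper}
Section 2 recalls the model. Section 3 contains the comparison principle and the results for $\beta>0$. Section 4 deals with $\beta=0$ and with the grazing limit. Examples are collected in Section 5, and the Appendix covers well-posedness.

\section{Description of the model}

\subsection{Microscopic interaction rules}
An agent $(w,p,q)$ who meets $(w_*,p_*,q_*)$ keeps its type and adopts the opinion
\begin{equation}\label{rule}
w'=w+\gamma qp_*(w_*-w)+\eta qD(w).
\end{equation}
Here $\gamma\in(0,1/2)$, $\eta$ is a bounded symmetric random variable, and $D:[-1,1]\to[0,1]$ satisfies $D(\pm1)=0$.

\subsection{Macroscopic equations}
We measure time on the scale of the grazing limit, so that the Boltzmann equation reads
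\begin{equation}\label{Bol}
\frac{d}{dt}\int_K\phi\,df_t=\frac1\gamma\int_{K^2}\EE\big[\phi(w',z)-\phi(w,z)\big]\,df_t(w,z)\,df_t(w_*,z_*).
\end{equation}
For this equation we assume that $D$ is Lipschitz and
\begin{equation}\label{H}
\mathrm{Lip}(D)\,|\eta|\le1-\gamma .
\end{equation}
For $D=1-|w|$ and $D=1-w^2$, these are the bounds on $\eta$ imposed in \cite{PPSS}. Under \eqref{H}, $w'$ is nondecreasing in $w$. Evaluating it at $w=\pm1$ then shows that $|w'|\le1$.

Let $m_t=\pmean^{-1}\int pw\,df_t$. The Fokker-Planck equation is
\begin{equation}\label{FP}
\p_tf+\p_w\big(r(m_t-w)f\big)=\frac\lambda2\,\p_{ww}\big(q^2D^2f\big),\qquad\lambda\ge0,
\end{equation}
understood weakly against $C^\infty(K)$, with $f\in C([0,\infty),P(K))$. Here we only assume that $D$ is $\frac12$-H\"older, which also allows $D=\sqrt{1-w^2}$. The case $\lambda=0$ is the \emph{transport equation} of \eqref{old}.

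Each of the three equations has a unique solution for every $f_0\in P(K)$, see the Appendix. Types are conserved and stubborn agents do not move, so
$$f_t=\alpha_0f_0^0+(1-\alpha_0)f_t^1,\qquad f_t^1\in\cX.$$
From now on we fix one of the equations, as well as $\rho$ and $f_0^0$. We write $f^1_t=\cT_tf_0^1$, which defines a semigroup on $\cX$. An \emph{equilibrium} is a point of $\cX$ fixed by every $\cT_t$.

\section{Asymptotic behavior with persuasive stubborn agents}

The first two subsections do not require $\beta>0$.

\subsection{A jump process on the types}
Define
$$L\phi=r\big(\pi(\phi)-\phi\big),\qquad P_t=e^{tL}.$$
The operator $L$ has norm at most $2$ on $L^\infty(\rho)$ and on $L^1(\rho)$. It generates the process which stays at $z$ for an exponential time of rate $r(z)$, and then jumps to an independent sample of $\pi$. In particular $P_t$ preserves positivity and $P_t1=1$.

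Let $M_t(z)=\int w\,df_{t,z}$, so that $m_t=\pi(M_t)$. Testing any of the three equations with $w\psi(z)$ gives $\p_tM_t=r(m_t-M_t)$, because the noise is centered. Hence
\begin{equation}\label{means}
M_t=P_tM_0 .
\end{equation}

\begin{lem}\label{LemU}
The function $u(t)=\pi(P_tr)$ is the Laplace transform of a finite nonnegative measure on $[0,\infty)$. In particular it is nonincreasing.
\end{lem}

\begin{proof}
On $L^2(\pi)$ let $v=\sqrt r$ and $H\psi=r\psi-v\,\pi(v\psi)$. This operator is bounded and self-adjoint, and $\langle\psi,H\psi\rangle=\pi((v\psi)^2)-\pi(v\psi)^2\ge0$. Since $L(v\psi)=-vH\psi$, we have $P_tr=ve^{-tH}v$. Thus $u(t)=\langle v,e^{-tH}v\rangle$, and the spectral theorem applies.
\end{proof}

\subsection{Comparison of two solutions}

\begin{prop}\label{PropComp}
Let $f,\tilde f$ be two solutions with the same $\rho$ and the same stubborn part. There are functions $0\le d_t\le2$, Lipschitz in $t$ with values in $L^1(\rho)$, such that $W_1(f_{t,z},\tilde f_{t,z})\le d_t(z)$, with equality at $t=0$, and
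\begin{equation}\label{sub}
\p_td_t\le r\big(\pi(d_t)-d_t\big).
\end{equation}
Consequently $d_t\le P_td_0$. If moreover the conditional means satisfy $M_0=\tilde M_0$, then
\begin{equation}\label{strict}
\p_td_t\le r\Big(\pi(d_t)\Big(1-\frac{d_t}4\Big)-d_t\Big).
\end{equation}
\end{prop}

\begin{proof}
At time $0$ we couple $f_{0,z}$ and $\tilde f_{0,z}$ through their quantile functions, which is optimal and measurable in $z$. We construct couplings $(w,\tilde w,z)$ at later times. With $\Delta=w-\tilde w$, we let $d_t$ and $d_t^\pm$ be the conditional expectations of $|\Delta|$ and $\Delta^\pm$ given $z$.

Consider first \eqref{Bol}. We update $w$ and $\tilde w$ simultaneously, using one partner $(w_*,\tilde w_*,z_*)$ drawn from the current coupling and one value of $\eta$; see the Appendix. Then $\Delta'=U\Delta+V\Delta_*$, where
$$V=\gamma qp_*,\qquad U=1-V+\eta q\,\frac{D(w)-D(\tilde w)}{w-\tilde w},$$
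and the quotient is taken to be $0$ if $w=\tilde w$. By \eqref{H} we have $U\ge0$. By the symmetry of $\eta$ we have $\EE U=1-V$, and $U\ge1-\gamma\ge V$ with probability at least $1/2$. Now
$$|\Delta'|=U|\Delta|+V|\Delta_*|-2\min\{U|\Delta|,V|\Delta_*|\}\,\one_{\{\Delta\Delta_*<0\}},$$
and $\min\{|\Delta|,|\Delta_*|\}\ge\frac12|\Delta||\Delta_*|$ because both numbers are at most $2$. Averaging in $\eta$,
$$\EE|\Delta'|-|\Delta|\le\gamma qp_*\Big(|\Delta_*|-|\Delta|-\tfrac12\big(\Delta^+\Delta_*^-+\Delta^-\Delta_*^+\big)\Big).$$
Testing the equation for the coupling with $|\Delta|\psi(z)$, $\psi\ge0$, we obtain
$$\p_td_t\le r\Big(\pi(d_t)-d_t-\tfrac12\big(d_t^+\pi(d_t^-)+d_t^-\pi(d_t^+)\big)\Big).$$
This gives \eqref{sub}. If $M_0=\tilde M_0$, then $M_t=\tilde M_t$ by \eqref{means}. Hence $d_t^+=d_t^-=d_t/2$, and \eqref{strict} follows.

For \eqref{FP}, the Appendix shows that $f_t$ is the law of $(X_t,z)$, where
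\begin{equation}\label{SDE}
dX_t=r(m_t-X_t)\,dt+\sqrt\lambda\,qD(X_t)\,dB_t .
\end{equation}
We drive $X$ and $\tilde X$ by the same Brownian motion. Since $D$ is $\frac12$-H\"older, $\Delta=X-\tilde X$ satisfies $d\langle\Delta\rangle_t\le C|\Delta_t|\,dt$. Its local time at $0$ therefore vanishes \cite[Ch.~IX, Lemma 3.3]{RY}, and Tanaka's formula gives
$$\p_td_t\le r\big(|m_t-\tilde m_t|-d_t\big).$$
We have $|m_t-\tilde m_t|\le\pi(d_t)$ in general, and $m_t=\tilde m_t$ if $M_0=\tilde M_0$. This proves \eqref{sub} and \eqref{strict}.

In both cases, $P_td_0-d_t=\int_0^tP_{t-s}(Ld_s-\p_sd_s)\,ds\ge0$.
\end{proof}

Since $d_0=0$ on $\{q=0\}$ and $P_t$ has norm at most $e^{2t}$ on $L^1(\rho)$, we deduce
\begin{equation}\label{cont}
\cW(\cT_tf,\cT_tg)\le e^{2t}\,\cW(f,g),\qquad f,g\in\cX.
\end{equation}

\begin{lem}\label{LemFix}
Let $\mathcal Y\subset\cX$ be nonempty, closed and invariant, with $\operatorname{diam}\cT_t\mathcal Y\to0$. Then $\mathcal Y$ contains exactly one equilibrium $F$, and $\cW(\cT_tg,F)\le\operatorname{diam}\cT_t\mathcal Y$ for all $g\in\mathcal Y$.
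\end{lem}

\begin{proof}
The points $\cT_{t+h}g$, $h\ge0$, belong to $\cT_t\mathcal Y$. So $\cT_tg$ is Cauchy, and by \eqref{cont} its limit is an equilibrium. Any equilibrium in $\mathcal Y$ belongs to every $\cT_t\mathcal Y$, which gives the remaining claims.
\end{proof}

\subsection{The asymptotic behavior of solutions}
Assume now $\beta>0$. The jump process is then absorbed in $\{q=0\}$. The probability that it has not been absorbed by time $t$, starting from $\rho^1$, is
$$\cE(t)=\rho^1\big(P_t\one_{\{q>0\}}\big).$$
This function depends on $\rho$ alone, and not on $\gamma$, $\eta$, $\lambda$ or $D$.

\begin{thm}\label{ThmMain}
Let $f_0\in P(K)$ satisfy $\beta>0$, and consider the transport, the Fokker-Planck or the Boltzmann equation.
\begin{enumerate}[(i)]
\item There is exactly one equilibrium $f^1_\infty\in\cX$. Its conditional mean is $m_0^0$ for $\rho^1$-almost every type. For the transport equation, $f_\infty^1=\delta_{m_0^0}\otimes\rho^1$.
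\item We have $\cE(t)\to0$, and for all $t\ge0$,
\begin{equation}\label{main}
W_1(f_t^1,f_\infty^1)\le\cW(f_t^1,f^1_\infty)\le2\,\cE(t).
\end{equation}
\item If $f_0^0=\delta_1\otimes\rho^0$ and $f_0^1=\delta_{-1}\otimes\rho^1$, both inequalities in \eqref{main} are equalities for every $t\ge 0$.
\end{enumerate}
\end{thm}

To describe $\cE$, let $\theta>0$ be the solution of
\begin{equation}\label{theta}
\int_{\{q>0\}}\frac{\theta\,p}{\theta+r}\,d\rho=\frac\beta4 .
\end{equation}
The left-hand side increases from $0$ to $\pmean-\beta$. If $\pmean-\beta\le\beta/4$, we put $\theta=\infty$ and read $e^{-\theta t}$ as $0$. Define
$$\Phi(t)=\min\Big\{1,\ e^{-\theta t}+\int\Big(1+\frac{(1-\alpha_0)p}{\beta}\Big)e^{-rt}\,d\rho^1\Big\}.$$
Finally, let $q_{\min}$ be the $\rho^1$-essential infimum of $q$, let $r_{\min}=\pmean q_{\min}$, and set
$$\nu_*=\sup\Big\{\nu\in[0,r_{\min}):\ \int_{\{q>0\}}\frac{\nu\,p}{r-\nu}\,d\rho<\beta\Big\},$$
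with $\nu_*=0$ if $q_{\min}=0$.

\begin{thm}\label{ThmRate}
For every $\rho$ with $\beta>0$ the following hold.
\begin{enumerate}[(i)]
\item $\frac18\,\Phi(4t)\le\cE(t)\le8\,\Phi(t/4)$ for all $t\ge0$.
\item $\lim_{t\to\infty}t^{-1}\log\cE(t)=-\nu_*$.
\item $\cE(t)\le e^{-\beta q_{\min}t}$. If $q_{\min}>0$, then $\nu_*>\beta q_{\min}$, except when $p=0$ holds $\rho^1$-almost everywhere on $\{q>q_{\min}\}$, in which case $\nu_*=\beta q_{\min}$.
\end{enumerate}
\end{thm}

\begin{rem}
By (iii), estimate \eqref{old} holds without the Lipschitz hypothesis and with the constant $2$, which is optimal at $t=0$. The two terms of $\Phi$ correspond to two ways of delaying absorption. The process may make many short visits to non-stubborn types, or one long visit to an almost stubborn type.
\end{rem}

\subsection{The proof of Theorems \ref{ThmMain} and \ref{ThmRate}}
Let $\mu$ be the image under $r$ of the restriction of $\pi$ to $\{q>0\}$. It is a measure on $(0,1]$ of mass $1-a$. Started from $\pi$, the process is absorbed at the time
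$$\tau=\sum_{i=1}^N\frac{\xi_i}{x_i}.$$
Here $\PP(N=n)=a(1-a)^n$ for $n\ge0$, the $x_i$ have law $\mu/(1-a)$, the $\xi_i$ are standard exponential variables, and all are independent. If $a=1$, then $\tau=0$. Put
$$S(t)=\PP(\tau>t),\qquad R(t)=\int e^{-xt}\,d\mu(x),\qquad R_1(t)=\rho^1(e^{-rt}).$$
For an independent type $z$ of law $\rho^1$, we have $\cE(t)=\PP(\xi_0/r(z)+\tau>t)$. Hence $\cE(t)\to0$, and
\begin{equation}\label{ES}
\max\{R_1(t),S(t)\}\le\cE(t)\le R_1(t/2)+S(t/2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
In Proposition \ref{PropComp} we have $d_0\le2\cdot\one_{\{q>0\}}$, so $\operatorname{diam}\cT_t\cX\le2\cE(t)$. Lemma \ref{LemFix} gives the unique equilibrium and \eqref{main}.

By \eqref{means}, the conditional mean at equilibrium satisfies $LM=0$. Thus it equals the constant $m=\pi(M)$ on $\{q>0\}$. Then $m=am_0^0+(1-a)m$, that is, $m=m_0^0$. When $\lambda=0$, the measure $\delta_{m_0^0}\otimes\rho^1$ is an equilibrium, because the drift vanishes on its support.

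For the datum in (iii) we have $m_0^0=1$ and $M_t=1-2P_t\one_{\{q>0\}}$. The $1$-Lipschitz test function $w$ then yields $W_1(f_t^1,f_\infty^1)\ge2\cE(t)$.
\end{proof}

We split the proof of Theorem \ref{ThmRate} into four steps. With the present notation,
$$\Phi(t)=\min\{1,\,e^{-\theta t}+R_1(t)+R(t)/a\},$$
and $\int\frac{x}{x+y}\,d\mu(y)\le a/4$ for all finite $x\in(0,\theta]$, with equality at $x=\theta<\infty$.

\begin{Step}\label{StepUp}
$S(t)\le2e^{-\theta t/2}+\dfrac8a\,R(t/2)$.
\end{Step}

\begin{proof}
For $y\ge x$ we have $\frac{y}{y-x/2}=1+\frac{x}{2y-x}\le1+\frac{2x}{x+y}$. Therefore
$$\varphi(x):=\int_{\{y\ge x\}}\frac{y}{y-x/2}\,d\mu(y)\le1-\frac a2\qquad\text{for finite }x\in(0,\theta].$$
We write
$$S(t)=a\sum_{n\ge1}\int\PP\Big(\sum_{i\le n}\xi_i/x_i>t\Big)\,d\mu(x_1)\cdots d\mu(x_n),$$
and split the integral according to the value of $x=\min_ix_i$. Recall that $\EE e^{\nu\xi_i/y}=y/(y-\nu)$ for $\nu<y$.

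On $\{x>\theta\}$ we use the exponential Markov inequality with $\nu=\theta/2$. This region contributes at most
$$a\,e^{-\theta t/2}\sum_{n\ge1}\varphi(\theta)^n\le2e^{-\theta t/2}.$$
On $\{x\le\theta\}$ we use $\nu=x/2$. There are $n$ choices for an index attaining the minimum, and that index produces the factor $2$. This region contributes at most
$$a\sum_{n\ge1}n\int_{\{x\le\theta\}}2e^{-xt/2}\varphi(x)^{n-1}\,d\mu(x)\le2a\Big(\frac2a\Big)^2R(t/2).\qedhere$$
\end{proof}

\begin{Step}\label{StepLow}
There is a nonnegative measure $\kappa$ of mass $1-a$ such that $S(t)=\int e^{-yt}\,d\kappa(y)$. Moreover,
$$S(t)\ge\frac{R(t)}{a+R(t)}\qquad\text{and}\qquad S(t)\ge\frac15\,e^{-4\theta t}.$$
\end{Step}

\begin{proof}
We have $S(t)=\pi(P_t\one_{\{q>0\}})$ and $L\one_{\{q>0\}}=-ar$, so $S'=-au$. Thus $S(t)=a\int_t^\infty u$, and Lemma \ref{LemU} provides $\kappa$.

Each sample of $\pi$ is absorbing with probability $a$. With probability $R(t)$ it is non-absorbing and its holding time exceeds $t$. If the second event occurs before the first, then $\tau>t$. This proves the first bound.

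For the second bound we may assume $\theta<\infty$. Summing a geometric series,
$$\EE e^{-\theta\tau}=\frac{a}{a+\int\frac{\theta}{\theta+y}\,d\mu(y)}=\frac45 .$$
Hence $\int\frac{\theta}{\theta+y}\,d\kappa(y)=\theta\int_0^\infty e^{-\theta t}S(t)\,dt=\frac15$. It follows that $d\kappa'=\frac{5\theta}{\theta+y}\,d\kappa$ is a probability measure, with mean
$$5\theta\int\frac{y}{\theta+y}\,d\kappa(y)\le5\theta\Big(1-\frac15\Big)=4\theta .$$
Since $\kappa\ge\kappa'/5$, Jensen's inequality gives $S(t)\ge\frac15e^{-4\theta t}$.
\end{proof}

\begin{Step}
Assertion (i) holds.
\end{Step}

\begin{proof}
By \eqref{ES} and Step \ref{StepUp},
$$\cE(t)\le R_1(t/2)+2e^{-\theta t/4}+\frac8aR(t/4).$$
Together with $\cE\le1$, this gives the upper bound. By \eqref{ES} and Step \ref{StepLow},
$$\Phi(4t)\le e^{-4\theta t}+R_1(t)+\min\{1,R(t)/a\}\le5\cE(t)+\cE(t)+2\cE(t).\qedhere$$
\end{proof}

\begin{Step}
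Assertions (ii) and (iii) hold.
\end{Step}

\begin{proof}
For $0\le\nu<r_{\min}$ we have
$$\EE e^{\nu\tau}=a\sum_{n\ge0}\Big(1-a+\int\frac{\nu}{x-\nu}\,d\mu(x)\Big)^n .$$
This is finite exactly when $\int\frac{\nu}{x-\nu}\,d\mu<a$, which is the condition defining $\nu_*$. For $\nu<\nu_*$, Markov's inequality applied to $\xi_0/r+\tau$ gives $\cE(t)\le C_\nu e^{-\nu t}$. As $\cE\le1$ covers the case $\nu_*=0$, we get $\limsup t^{-1}\log\cE(t)\le-\nu_*$.

Let $y_{\min}=\inf\operatorname{supp}\kappa$, with $y_{\min}=\infty$ if $\kappa=0$. Since $R_1$ and $S$ are Laplace transforms of finite nonnegative measures,
$$t^{-1}\log R_1(t)\to-r_{\min},\qquad t^{-1}\log S(t)\to-y_{\min}.$$
If $0\le\nu<\min\{r_{\min},y_{\min}\}$, then $\EE e^{\nu\tau}<\infty$, so $\nu\le\nu_*$. Thus $\min\{r_{\min},y_{\min}\}\le\nu_*$, and \eqref{ES} completes the proof of (ii).

Next, $L\one_{\{q>0\}}=-\beta q\le-\beta q_{\min}\one_{\{q>0\}}$ almost everywhere. Hence $\cE'\le-\beta q_{\min}\cE$, which gives the bound in (iii). Suppose $q_{\min}>0$, and note that $\beta q_{\min}=ar_{\min}$. If $\mu$ is carried by $\{r_{\min}\}$, the condition defining $\nu_*$ reads $\nu<ar_{\min}$. Otherwise $a<1$, and at $\nu=ar_{\min}$ we have
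$$\int\frac{\nu}{x-\nu}\,d\mu<(1-a)\frac{a}{1-a}=a.$$
By continuity, $\nu_*>ar_{\min}$.
\end{proof}

\section{Asymptotic behavior without persuasive stubborn agents}

Suppose now that $\beta=0$, so that $\pi$ is carried by $\{q>0\}$. The behavior of the solution is decided by the function $\cA$ in \eqref{Abel} and by
$$I=\int_{\{q>0\}}\frac pq\,d\rho\in(0,\infty].$$

\begin{thm}\label{ThmFree}
Let $f_0\in P(K)$ satisfy $\beta=0$, and consider any of the three equations.
\begin{enumerate}[(i)]
\item The equilibria form a family $(F_m)_{m\in[-1,1]}$, where $F_m$ has conditional mean $m$ for $\rho^1$-almost every type, and $\cW(F_m,F_{m'})=|m-m'|$. For the transport equation, $F_m=\delta_m\otimes\rho^1$.
\item There is a function $\omega(t)\to0$, depending only on $\rho$, such that
$$\cW(f_t^1,F_{m_t})\le\omega(t),\qquad |m_t'|\le 2/t .$$
\item The solution converges weakly as $t\to\infty$ if and only if the limit $m_\infty=\lim_{s\downarrow0}\cA(s)$ exists. In that case $\cW(f_t^1,F_{m_\infty})\to0$.
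\item If $I<\infty$, this limit always exists, and
$$m_\infty=\frac1I\int_{\{q>0\}}\frac{pw}q\,df_0,\qquad|m_t-m_\infty|\le\frac2I\int_{\{q>0\}}\frac pq\,e^{-rt}\,d\rho .$$
If $I=\infty$, there is $f_0^1\in\cX$ for which every $F_m$, $m\in[-1,1]$, is a cluster point of $f_t^1$.
\end{enumerate}
\end{thm}

\begin{rem}
If $\beta>0$, dominated convergence gives $\cA(s)\to m_0^0$. So the convergence criterion in (iii) is valid for all data. Moreover, all solutions with type marginal $\rho$ converge if and only if $\beta>0$ or $I<\infty$.
\end{rem}

We again proceed in steps. Now $R(t)=\pi(e^{-rt})$, and $R(t)\to0$.

\begin{Step}\label{StepEq}
Let $\cX_m\subset\cX$ consist of the measures whose conditional mean is almost everywhere $m$. There is $\eps(t)\to0$, depending only on $\rho$, such that $\operatorname{diam}\cT_t\cX_m\le\eps(t)$ for all $m$. Assertion (i) holds.
\end{Step}

\begin{proof}
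Let $b(t)$ be the supremum of $\pi(d_s)$ over all $s\ge t$ and all solutions $0\le d\le2$ of \eqref{strict}. The function $b$ is nonincreasing. Fix $t_0$ and put $b_0=b(t_0)$. For $t\ge t_0$, \eqref{strict} implies $\p_td_t\le r(b_0-(1+b_0/4)d_t)$, whence
\begin{equation}\label{dd}
d_t\le\frac{b_0}{1+b_0/4}+2e^{-r(t-t_0)} .
\end{equation}
Integrating against $\pi$ and letting $t\to\infty$, we get $b(\infty)\le b_0/(1+b_0/4)$. Letting $t_0\to\infty$ then forces $b(\infty)=0$. By \eqref{dd} with $t_0=t/2$ and Proposition \ref{PropComp}, we may take $\eps(t)=b(t/2)+2R_1(t/2)$.

The set $\cX_m$ is closed and contains $\delta_m\otimes\rho^1$. It is invariant by \eqref{means}, since $a=0$. Lemma \ref{LemFix} provides its unique equilibrium $F_m$, which is $\delta_m\otimes\rho^1$ for the transport equation. Every equilibrium satisfies $LM=0$, and so belongs to some $\cX_m$.

Apply Proposition \ref{PropComp} to the data $\delta_m\otimes\rho^1$ and $\delta_{m'}\otimes\rho^1$, and let $t\to\infty$. This gives $\cW(F_m,F_{m'})\le|m-m'|$. The reverse inequality follows by comparing means.
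\end{proof}

\begin{Step}\label{StepSlow}
For $t>0$ we have $|m_t'|\le2/t$, and $|M_t-m_t|\le2e^{-rt/2}+4/(rt)$ on $\{q>0\}$.
\end{Step}

\begin{proof}
Duhamel's formula reads $P_t\phi=e^{-rt}\phi+\int_0^t\pi(e^{-r(t-s)}\phi)\,P_sr\,ds$. Hence $\pi(P_t\phi)=\pi(h_t\phi)$, where
\begin{equation}\label{h}
h_t=e^{-rt}+\int_0^tu(s)e^{-r(t-s)}\,ds .
\end{equation}
In particular $\pi(h_t)=1$ and $m_t=\pi(h_tM_0)$.

By Lemma \ref{LemU}, $u$ is nonincreasing, so $rh_t\ge u(t)(1-e^{-rt})$. Therefore
$$\p_th_t=u(t)-rh_t\le u(t)e^{-rt}.$$
Since $\pi(\p_th_t)=0$, this one-sided bound yields $\pi(|\p_th_t|)\le2u(t)R(t)$. On the other hand, as $R$ is nonincreasing too,
$$1=\pi(h_t)\ge\int_0^tu(s)R(t-s)\,ds\ge t\,u(t)R(t).$$
Thus $|m_t'|\le2/t$. The second bound follows by integrating $\p_t(M_t-m_t)=-r(M_t-m_t)-m_t'$ over $[t/2,t]$.
\end{proof}

\begin{Step}
Assertions (ii) and (iii) hold.
\end{Step}

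\begin{proof}
Fix $t>0$. For each $z$, take the convex combination $g_z$ of $f^1_{t,z}$ with $\delta_1$ or with $\delta_{-1}$ that has mean $m_t$. This defines $g\in\cX_{m_t}$. The measures $g_z$ and $f^1_{t,z}$ are stochastically ordered, so their $W_1$ distance is $|M_t(z)-m_t|$. For $h>0$, compare $f^1_{t+h}$ successively with $\cT_hg$, $F_{m_t}$ and $F_{m_{t+h}}$. By \eqref{cont} and Steps \ref{StepEq} and \ref{StepSlow},
$$\cW(f^1_{t+h},F_{m_{t+h}})\le e^{2h}\int\min\Big\{2,\,2e^{-rt/2}+\frac4{rt}\Big\}\,d\rho^1+\eps(h)+\frac{2h}t .$$
The right-hand side depends only on $\rho$, $t$ and $h$. Letting $t\to\infty$ and then $h\to\infty$ proves (ii).

By (i) and (ii), $f_t$ converges if and only if $m_t$ does. Taking Laplace transforms in $\p_tM_t=r(m_t-M_t)$ gives $\hat M(s)=(M_0+r\hat m(s))/(s+r)$. Since $\hat m=\pi(\hat M)$, we find
\begin{equation}\label{Lap}
s\int_0^\infty e^{-st}m_t\,dt=\frac{\pi\big(M_0/(s+r)\big)}{\pi\big(1/(s+r)\big)}=\cA\big(s/\pmean\big).
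\end{equation}
So $m_t\to\ell$ implies $\cA(s)\to\ell$.

Conversely, suppose $\cA(s)\to\ell$. Karamata's Tauberian theorem \cite[XIII.5]{Fe} states that, for a nonnegative function, convergence of the Abel means on the left of \eqref{Lap} implies convergence of the Ces\`aro means to the same limit. Applied to $2+m_t$, it gives $t^{-1}\int_0^tm_s\,ds\to\ell$. Hence, for each $\delta>0$, the average of $m$ over $[t,(1+\delta)t]$ tends to $\ell$. By Step \ref{StepSlow}, this average differs from $m_t$ by at most $2\delta$. Therefore $m_t\to\ell$.
\end{proof}

\begin{Step}
Assertion (iv) holds.
\end{Step}

\begin{proof}
Let $I<\infty$, so that $J:=\pi(1/r)=\int_0^\infty R(t)\,dt<\infty$. Letting $t\to\infty$ in
$$1=R(t)+\int_0^tu(t-s)R(s)\,ds$$
shows that $u$ decreases to $1/J$. Put $h_\infty=1/(Jr)$, a probability density with respect to $\pi$. By \eqref{h}, $h_t\ge(1-e^{-rt})h_\infty$. Hence $\pi(|h_t-h_\infty|)\le2\pi(h_\infty e^{-rt})$. As $m_t=\pi(h_tM_0)$, this is the stated estimate, with $m_\infty=\pi(h_\infty M_0)$.

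Let $I=\infty$, and let $\pi_s$ be the probability measure proportional to $(s+q)^{-1}\pi$. For fixed $\delta>0$ we have $\pi_s(q>\delta)\to0$ as $s\to0$. For fixed $s>0$ we have $\pi_s(q\le\delta)\to0$ as $\delta\to0$. We can therefore choose inductively $s_k\downarrow0$ and $1=\delta_0>\delta_1>\cdots$, with $\delta_k\to0$, such that
$$\pi_{s_k}(\delta_k<q\le\delta_{k-1})\ge1-1/k .$$
Give the opinion $(-1)^k$ to the agents with $\delta_k<q\le\delta_{k-1}$. Then $|\cA(s_k)-(-1)^k|\le2/k$. By \eqref{Lap}, $\limsup m_t=1$ and $\liminf m_t=-1$. Since $m_t$ is continuous, it takes each value in $(-1,1)$ at arbitrarily large times, and we conclude by (i) and (ii).
\end{proof}

None of our rates depends on $\gamma$ or on the noise. This allows us to extend the grazing limit to all times.

\begin{cor}
Let $D$ be as in \cite{PPSS}, Lipschitz, with $D(\pm1)=0$. Let $\eta=\sigma Y$, with $Y$ bounded, symmetric and of variance $1$. Suppose that $\sigma^2=\lambda\gamma$, or that $\sigma^2/\gamma\to\lambda=0$. If $f^\gamma$ and $f$ solve \eqref{Bol} and \eqref{FP} with the same datum $f_0$, then
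$$\lim_{\gamma\to0}\ \sup_{t\ge0}\,W_1(f_t^\gamma,f_t)=0 .$$
\end{cor}

\begin{proof}
Condition \eqref{H} holds for small $\gamma$. By \cite[Theorem B.1]{PPSS} and uniqueness for \eqref{FP}, the convergence is uniform on bounded time intervals. If $\beta>0$, the non-stubborn part of each solution stays within $2\cE(t_0)$ of its value at $t_0$ for all $t\ge t_0$, and the claim follows.

If $\beta=0$, then $m_t$ is the same for all these solutions, by \eqref{means}. Hence
$$W_1(f_t^{\gamma,1},f_t^1)\le2\omega(t)+\sup_mW_1(F_m^\gamma,F_m).$$
By Step \ref{StepEq},
$$W_1(F^\gamma_m,F_m)\le2\eps(h)+W_1\big(\cT^\gamma_h(\delta_m\otimes\rho^1),\cT_h(\delta_m\otimes\rho^1)\big).$$
Letting $\gamma\to0$ and then $h\to\infty$ shows that $F_m^\gamma\to F_m$ for each $m$. The convergence is uniform in $m$, since both families are $1$-Lipschitz.
\end{proof}

\section{Examples}

\subsection{The experiment of \cite{PPSS}}
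There $\alpha_0=0.6$, $\beta=0.2$ and $\pmean=0.36$, and the non-stubborn agents have $q$ uniform in $[0.2,1]$ and $p=1-q$. The exponent in \eqref{old} is $0.04$. The exact one is $\nu_*=0.36\,y$, where
$$y\Big((1-y)\log\frac{1-y}{0.2-y}-0.8\Big)=0.4 .$$
This gives $\nu_*\approx0.065$.

\subsection{Algebraic rates}
Let $\beta>0$, and suppose that $\rho^1(q\le x)$ is comparable to $x^k$ for small $x$, where $k>0$. Then $R_1(t)$ is comparable to $t^{-k}$ for large $t$, and by Theorem \ref{ThmRate}(i) so is $\cE(t)$. For instance, a uniformly distributed $q$ gives the rate $1/t$.

\subsection{More stubborn agents may slow down convergence}
Fix $\rho^0$ and $\rho^1$, and let $\alpha_0$ grow. The bound \eqref{old} always improves. If $\rho^0(p)\ge\rho^1(p)$, so does $\cE(t)$. Indeed, in the time $\xi_0/r+\tau$, the variable $N$ decreases stochastically, $\pmean$ does not decrease, and the laws of the visited types are unchanged.

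Without this condition the conclusion can fail. Take $\rho^0=\delta_{(1/4,0)}$ and $\rho^1=\frac12\delta_{(1,1)}+\frac12\delta_{(0,1/4)}$. Then
$$\nu_*=\min\Big\{\frac{\alpha_0}4,\ \frac{2-\alpha_0}{16}\Big\},$$
which is strictly decreasing for $\alpha_0>2/5$.

\subsection{A consensus that never settles}
Let $p=1$, let $q$ be uniform in $(0,1)$, and let $w=\cos\log\log(e/q)$. Replacing $(s+q)^{-1}$ by $q^{-1}\one_{\{q>s\}}$ changes each integral in \eqref{Abel} by at most $2$. With $\ell=\log(1/s)$, we obtain
$$\cA(s)=\frac1\ell\int_0^\ell\cos\log y\,dy+o(1)=\tfrac12\big(\cos\log\ell+\sin\log\ell\big)+o(1).$$
By Theorem \ref{ThmFree}, the opinions in the transport equation concentrate around $m_t$, but $m_t$ has no limit.

\appendix

\section{Existence and uniqueness of solutions}

\subsection{The Boltzmann equation}
Equation \eqref{Bol} has the form $\gamma\,\p_tG=Q^+(G,G)-G$. Here $Q^+(G,G')$ is the law after one update of an agent of law $G$ with a partner of law $G'$. The coupled equation on $[-1,1]^2\times[0,1]^2$ used in Proposition \ref{PropComp} has the same form.

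In both cases $Q^+$ is bilinear, bounded in total variation, and maps pairs of probability measures to probability measures. A solution, of class $C^1$ in total variation, is given by the Wild sum (see \cite{PT})
$$G_t=e^{-t/\gamma}\sum_{n\ge1}(1-e^{-t/\gamma})^{n-1}G^{(n)},\qquad G^{(n)}=\frac1{n-1}\sum_{k=1}^{n-1}Q^+(G^{(k)},G^{(n-k)}),$$
with $G^{(1)}=G_0$. It is unique by Gronwall's lemma; compare \cite[Theorem 2.1]{PPSS}. The $(w,z)$- and $(\tilde w,z)$-marginals of the coupled solution solve \eqref{Bol}. By uniqueness they are $f_t$ and $\tilde f_t$.

\subsection{The Fokker-Planck equation}
Extend $D$ by zero outside $[-1,1]$, and define $m_t=\pi(P_tM_0)\in[-1,1]$. Equation \eqref{SDE} has a Lipschitz drift and a $\frac12$-H\"older diffusion coefficient. By the Yamada-Watanabe theorem \cite[Ch.~IX]{RY}, it has a pathwise unique strong solution with $(X_0,z)$ of law $f_0$.

The local times of $X$ at $\pm1$ vanish, by the argument in Proposition \ref{PropComp}. The drift points inwards outside $[-1,1]$, so Tanaka's formula shows that $X_t\in[-1,1]$. The conditional mean of $X_t$ solves $\p_tM=r(m_t-M)$, and hence equals $P_tM_0$. By It\^o's formula, the law of $(X_t,z)$ solves \eqref{FP}.

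Conversely, any solution of \eqref{FP} satisfies \eqref{means}, so it solves the linear equation with this same $m_t$. We use the superposition principle \cite[Theorem 2.6]{Fi}: a weakly continuous, probability-valued solution of a linear Fokker-Planck equation with bounded coefficients consists of the time marginals of a solution of the associated martingale problem. After truncating the coefficients outside $K$, it shows that $f_t$ is the law of $(X_t,z)$ for a weak solution of \eqref{SDE}. Pathwise uniqueness determines this law.

\begin{thebibliography}{00}

\bibitem{ACFO} D. Acemoglu, G. Como, F. Fagnani \& A. Ozdaglar, {\it Opinion fluctuations and disagreement in social networks}, Math. Oper. Res., {\bf 38}, (2013), 1--27.

\bibitem{Bo} J.-P. Bouchaud, {\it Weak ergodicity breaking and aging in disordered systems}, J. Phys. I France, {\bf 2}, (1992), 1705--1713.

\bibitem{BF} A. Bovier \& A. Faggionato, {\it Spectral characterization of aging: the REM-like trap model}, Ann. Appl. Probab., {\bf 15}, (2005), 1997--2037.

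\bibitem{Br} M. Brown, {\it Bounds, inequalities, and monotonicity properties for some specialized renewal processes}, Ann. Probab., {\bf 8}, (1980), 227--240.

\bibitem{CF} G. Como \& F. Fagnani, {\it Scaling limits for continuous opinion dynamics systems}, Ann. Appl. Probab., {\bf 21}, (2011), 1537--1567.

\bibitem{Fe} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, (1971).

\bibitem{Fi} A. Figalli, {\it Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients}, J. Funct. Anal., {\bf 254}, (2008), 109--153.

\bibitem{FPTT} G. Furioli, A. Pulvirenti, E. Terraneo \& G. Toscani, {\it Wright-Fisher-type equations for opinion formation, large time behavior and weighted logarithmic-Sobolev inequalities}, arXiv:1905.12901, (2019).

\bibitem{PT} L. Pareschi \& G. Toscani, {\it Interacting Multiagent Systems: Kinetic Equations and Monte Carlo Methods}, Oxford University Press, (2014).

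\bibitem{PPS} M. P\'erez-Llanos, J.P. Pinasco \& N. Saintier, {\it Opinion fitness and convergence to consensus in homogeneous and heterogeneous populations}, Netw. Heterog. Media, {\bf 16} (2), (2021), doi:10.3934/nhm.2021006.

\bibitem{PPSS} M. P\'erez-Llanos, J.P. Pinasco, N. Saintier \& A. Silva, {\it Opinion formation models with heterogeneous persuasion and zealotry}, arXiv:1803.10114, (2018).

\bibitem{RY} D. Revuz \& M. Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed., Springer, (1999).

\bibitem{Ta} H. Tanaka, {\it Probabilistic treatment of the Boltzmann equation of Maxwellian molecules}, Z. Wahrsch. Verw. Gebiete, {\bf 46}, (1978), 67--105.

\bibitem{T} G. Toscani, {\it Kinetic models of opinion formation}, Commun. Math. Sci., {\bf 4} (3), (2006), 481--496.

\bibitem{To} A. Tosin, {\it Connectivity and the equilibration of Boltzmann-type equations on dense graphs}, arXiv:2611.13908, (2026).

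\bibitem{ZM} J. Zhang \& D. Mukherjee, {\it Uniform-in-time Boltzmann mean-field limits for anchored binary opinion dynamics}, arXiv:2609.11039, (2026).

\end{thebibliography}
\end{document}
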